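\documentclass[aps,pra,twocolumn,notitlepage,nofootinbib]{revtex4-1}
\usepackage{amsmath,amssymb}
\DeclareMathOperator{\sech}{sech}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}
\title{Rate-independent hysteresis at every magnetization in an antiferromagnetic spinor condensate}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the quasi-static hysteresis loop of a one-dimensional antiferromagnetic spin-1 condensate driven by the quadratic Zeeman energy. By classifying the stable states without phase defects of a large incompressible condensate, we obtain the loop exactly. Its area is positive for every fractional magnetization $0<m<1$, in a box and in a harmonic trap. For small $m$ the loop opens when the box exceeds $12\sqrt6/m^4$ spin healing lengths. For undamped ramps, with relaxation only at the turning point, we prove a lower bound on the area that holds for all quench times.
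\end{abstract}

\maketitle

A system driven through a phase transition can lag behind the drive for two reasons: it needs time to respond, or it is held in a metastable state. The first lag disappears for slow driving, while the second leaves a hysteresis loop of fixed area. Such rate-independent loops have been measured in ring-shaped and double-well condensates~\cite{Eckel,Trenkwalder}, where a few discrete states compete. In an extended system with a conservation law every domain pattern is a competitor, and predicting the loop requires knowing which patterns are stable.

The antiferromagnetic spin-1 condensate at fixed magnetization is a system of this kind. At a quadratic Zeeman energy $q_1$ its ground state changes from a mixture of the $m_F=\pm1$ components (2C) to a state containing a domain of $m_F=0$ atoms ($\rho_0$). The ground states are known in a box and in a trap~\cite{MAK,Mat,Chern}, and the domain has been observed~\cite{JG}. The 2C state remains metastable up to $q_c>q_1$~\cite{WDSM}; metastability at finite temperature is studied in Ref.~\cite{SM}. \'Swis\l{}ocki \emph{et al.}~\cite{source} simulated round trips in $q$. They found rate-independent hysteresis only in a homogeneous gas with fractional magnetization $m$ close to 1, and estimated its area by the rectangle $(1-m)(q_c-q_1)$. For small $m$, and in a harmonic trap, their loops shrank with the quench time.

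Here we show that a condensate which can relax has a rate-independent loop for every $0<m<1$, in the trap as well as in the box, and we calculate it exactly. The main step is to exclude stable patterns with a finite density of domain walls. For one scalar field this is classical~\cite{CGS}, and sign arguments of the same type apply to cooperative systems~\cite{KW}. The equations for the three Zeeman components are not cooperative. We find coordinates in which they become so wherever the argument needs it. We then obtain the minimal system size for hysteresis at small $m$, and finally a bound for undamped ramps. All results concern zero-temperature mean-field theory. Unlike the simulations of Ref.~\cite{source}, all of them allow energy to be removed at least once in the cycle.

We consider $N$ atoms of mass $\mu$ with magnetization $M=mN$ and interaction coefficients $c_0,c_2>0$. Densities are measured in units of the peak density $\rho$, energies per atom in $c_2\rho$, and lengths in $\xi_s=\hbar/\sqrt{2\mu c_2\rho}$. Except in Result~3 we take the incompressible limit $c_0\gg c_2$, appropriate for sodium~\cite{WDSM}. Then $\psi=\sqrt n\,\zeta$ with $|\zeta|=1$, where $n=1$ in a box $[0,L]$ and $n=1-x^2/L^2$ in a trap $[-L,L]$. The energy is
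\begin{equation}
E=\int n\left(|\zeta'|^2+\frac n2|\mathbf f|^2\right)dx-qN_0 ,
\end{equation}
where $\mathbf f$ is the spin per atom and $N_0=\int n|\zeta_0|^2dx$.

For given local populations, $E$ is lowest for
\begin{equation}\label{class}
\zeta=\left(\frac{u+v}{\sqrt2},\,w,\,\frac{v-u}{\sqrt2}\right),\quad u\ge|v|,\quad w\ge0 .
\end{equation}
We call these states \emph{defect-free}. They include arbitrary domain patterns, but no currents or phase kinks. For them $E-pM=\int n(|\zeta'|^2+W)dx$, where $p$ is a Lagrange multiplier and
\begin{equation}
W=2nv^2(1-v^2)-2puv-qw^2 .
\end{equation}
Stationary states are solutions of
\begin{align}
\Delta u&=(2nv^2-\lambda)u-pv,\nonumber\\
\Delta v&=[2n(1-v^2)-\lambda]v-pu,\label{EL}\\
\Delta w&=(2nv^2-\lambda-q)w,\nonumber
\end{align}
that are smooth up to the ends, where $\zeta'=0$. Here $\Delta=n^{-1}\partial_xn\partial_x$, and $\lambda(x)$ enforces $|\zeta|=1$. A state is \emph{stable} if the second variation of $E-pM$ is nonnegative whenever $\delta M=0$. A stable state cannot have two negative directions with disjoint supports, since some combination of them would conserve $M$.

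In a \emph{quasi-static cycle} we start from a stable defect-free state at $q=0$, and move $q$ to $\alpha>q_c$ and back in steps $\delta$. After each step the system relaxes continuously to a stable state, through defect-free states of the same $M$ and without raising its energy. The relaxation law is otherwise arbitrary. An example is imaginary-time evolution, which preserves (\ref{class}) by the maximum principle, with a downhill kick whenever it stalls on a saddle. The loop area is
\begin{equation}
S=\frac1N\int_0^\alpha\left[N_0^\downarrow(q)-N_0^\uparrow(q)\right]dq .
\end{equation}

We recall the ground states of a large system~\cite{Mat,WDSM,Chern,JG}. The critical points are
\begin{equation}
q_1=p_0^2/2,\qquad q_c=1-\sqrt{1-p_0^2},
\end{equation}
with $p_0=m$ in the box and $p_0=1-(1-m)^{2/3}$ in the trap. The fraction $\nu(q)=N_0/N$ vanishes for $q\le q_1$. Above $q_1$ it is given in the box by the lever rule
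\begin{equation}\label{nubox}
\nu=1-\frac{m}{\min(\sqrt{2q},1)} .
\end{equation}
In the trap the $\rho_0$ phase fills $|x|<aL$, with
\begin{gather}
\nu=\tfrac12(3a-a^3),\qquad p^2=2q(1-a^2),\nonumber\\
(1-p)^{3/2}+\tfrac32pa=1-m .\label{nutrap}
\end{gather}
Here $p$ and $q$ increase with $a$ until $p=1-a^2$. At that point $\nu=1-m$, and $\nu$ keeps this value for larger $q$. In both geometries the energy per atom is $e(q)=e(0)-\int_0^q\nu\,dq'$.

\medskip\noindent\textbf{Result 1.} \emph{Fix $0<m<1$, in the box or in the trap.}

\emph{(a) Every sequence of stable defect-free states with $L\to\infty$ and convergent $q\ge0$ has a subsequence along which either}
\begin{align*}
&N_0/N\to0,\quad E/N\to e(0),\quad q\le q_c,\quad\text{\emph{or}}\\
&N_0/N\to\nu(q),\quad E/N\to e(q),\quad q>q_1 .
\end{align*}

\emph{(b) As $L\to\infty$ and $\delta\to0$, every quasi-static cycle has $N_0=0$ up to $q_c$, jumps there to $N_0/N=\nu(q)$, and follows $\nu(q)$ for the rest of the cycle. Hence}
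\begin{equation}
S\to S_0=\int_{q_1}^{q_c}\nu(q)\,dq>0 .
\end{equation}

In the box the integral equals
\begin{equation}\label{S0}
S_0=\begin{cases}(\sqrt{q_c}-\sqrt{q_1})^2,& m\le\sqrt3/2,\\[2pt]
(1-m)(q_c-m/2),& m\ge\sqrt3/2 .\end{cases}
\end{equation}
This approaches the rectangle of Ref.~\cite{source} as $m\to1$. For small $m$ it is $m^6/128$, whereas the rectangle would give $m^4/8$. In the trap $\nu\simeq\frac32(q-q_1)/p_0^2$ for small $m$, so $S_0\simeq m^6/972$.

We begin the proof with bounds on stationary states. Equations (\ref{EL}) give $\Delta(u\pm v)=C_\pm(x)(u\pm v)-nw^2(u\mp v)$ with bounded $C_\pm$. By the strong maximum principle each of $u+v$, $u-v$ and $w$ is positive or vanishes identically. The first two cannot vanish when $0<m<1$. We may therefore write $u=\sqrt s\cos\beta$ and $v=\sqrt s\sin\beta$, with $s=1-w^2>0$ and $|\beta|<\pi/4$. Two Wronskians of (\ref{EL}) give
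\begin{gather}
\frac{(ns\beta')'}{ns\cos2\beta}=n\left(s\sin2\beta+w^2\tan2\beta\right)-p,\label{beta}\\
[n(uw'-wu')]'=nuw\,(p\tan\beta-q).\label{wr}
\end{gather}
The maximum of $\beta$ is positive because $M>0$, and (\ref{beta}) near this maximum forces $p>0$. At the minimum of $\beta$ the right side of (\ref{beta}) is nonnegative. Thus $\tan2\beta\ge p$ everywhere, and $\sin2\beta\ge p$ if $w\equiv0$. Integrating (\ref{wr}) when $w>0$, we obtain
\begin{align}
&p<1,\ \ p\tan\beta\ge1-\sqrt{1-p^2}&&(w\equiv0),\label{p1}\\
&p^2\le q^2+2q&&(w>0).\label{p2}
\end{align}

So $p$ is bounded, and we may assume that it converges. Since $\lambda=|\zeta'|^2+O(1)$, the function $u+w\ge1/\sqrt2$ obeys
\begin{equation}\label{kin}
\Delta(u+w)=-|\zeta'|^2(u+w)+O(1).
\end{equation}
Integration against a smooth cutoff bounds $\int|\zeta'|^2dx$ on unit intervals away from the ends. Equations (\ref{EL}) then bound all derivatives there, uniformly in $L$. Integrating (\ref{kin}) with weight $n$ also shows that an end layer containing $N'$ atoms has energy $O(N'+1)$. End layers will therefore not affect $E/N$.

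Around any points $x_L$, with $x_L/L$ tending to an interior point, a subsequence thus converges to a \emph{local limit}. This is a solution of (\ref{EL}) on the whole line with constant $n$. We call it stable if it has no negative direction of compact support, with no constraint on $M$. Of two local limits taken around points whose distance diverges, at least one is stable.

To analyze the local limits we put the polar axis of the unit sphere along $v$:
\begin{equation}
v=\sin\eta,\quad u=\cos\eta\cos\theta,\quad w=\cos\eta\sin\theta,
\end{equation}
with $0\le\eta\le\pi/4$ and $0\le\theta\le\pi/2$.

\medskip\noindent\textbf{Lemma.} \emph{In a stable local limit, $\theta$ is constant or has at most one local maximum.}\medskip

The pressure $P=|\zeta'|^2-W$ of a local limit is constant. Introduce the Mercator coordinate $d\gamma=d\eta/\cos\eta$ and the parameter $d\sigma=dx/\cos^2\eta$, and denote $d/d\sigma$ by a dot. For every curve on the sphere,
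\begin{equation}\label{flat}
\int(|\zeta'|^2+W+P)\,dx=\int(\dot\theta^2+\dot\gamma^2+V)\,d\sigma ,
\end{equation}
where $V=(W+P)\cos^2\eta$. Using $|\zeta'|^2=W+P$, Eqs.~(\ref{EL}) become $2\ddot\theta=V_\theta$ and $2\ddot\gamma=V_\gamma$. With $D=p\tan\eta-q\cos\theta$ one finds
\begin{align}
\ddot\theta&=D\sin\theta\cos^4\eta,\label{theta}\\
V_{\theta\gamma}&=2\sin\theta\cos^3\eta\,(p-2D\sin2\eta).\label{mixed}
\end{align}
Suppose that $\theta$ is not constant. Then $\theta>0$, and also $p>0$, since otherwise $\theta$ would be concave and bounded. Hence $V_{\theta\gamma}>0$ wherever $D\le0$.

At a local maximum $\sigma_1$ of $\theta$ we have $D\le0$. If $\dot\gamma(\sigma_1)<0$, then $D$ decreases to the right of $\sigma_1$. By (\ref{theta}), $\theta$ is then concave and decreasing, which lowers $D$ further. This persists as long as $\dot\gamma<0$. Since $\theta$ is bounded, $\dot\gamma$ must reach a first zero $\hat\sigma_1$. If $\dot\gamma(\sigma_1)>0$ the same happens to the left, and if $\dot\gamma(\sigma_1)=0$ we set $\hat\sigma_1=\sigma_1$. In every case
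\begin{equation}\label{sign}
V_{\theta\gamma}\dot\theta\dot\gamma\ge0\quad\text{between $\sigma_1$ and $\hat\sigma_1$}.
\end{equation}

Let $Q$ be the quadratic term in the expansion of the right side of (\ref{flat}). Consider $\phi=(k_1\dot\theta,k_2\dot\gamma)$, where $k_1$ and $k_2$ are step functions that jump only at zeros of $\dot\theta$ and $\dot\gamma$, respectively. The pair $(\dot\theta,\dot\gamma)$ solves the linearized equations, so integration by parts gives
\begin{equation}\label{Q}
Q(\phi)=-\frac12\int(k_1-k_2)^2\,V_{\theta\gamma}\dot\theta\dot\gamma\,d\sigma .
\end{equation}
Suppose there is a second maximum $\sigma_2>\sigma_1$. The two intervals in (\ref{sign}) are disjoint, because on each of them $\theta$ decreases away from the maximum. Let $k_1$ and $k_2$ be the indicator functions of $[\sigma_1,\sigma_2]$ and $[\hat\sigma_1,\hat\sigma_2]$. Then $Q(\phi)\le0$, and $\phi\not\equiv0$ by analyticity. If $Q$ were nonnegative, $\phi$ would solve the linearized equations while vanishing on a half-line, which is impossible. So $Q$ has a negative direction of compact support.

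A perturbation of amplitude $\epsilon$ in this direction lowers (\ref{flat}) at order $\epsilon^2$, but changes the length in $x$ by $O(\epsilon)$. We restore the length by stretching an adjacent segment of length $\Lambda$ by a factor $t=1+O(\epsilon/\Lambda)$. On that segment $|\zeta'|^2=W+P$, so the cost is
\[
(t+t^{-1}-2)\int|\zeta'|^2dx=O(\epsilon^2/\Lambda).
\]
For large $\Lambda$ the energy is still lowered. This contradicts stability and proves the lemma.

Next we list the stable local limits with constant $\theta$, for $p>0$. If $\theta=0$, then $\eta''=\cos2\eta\,(n\sin2\eta-p)$. This force pushes $\eta$ away from $n\sin2\eta=p$, so only constant solutions stay in $[0,\pi/4]$ for all $x$. Stability selects the \emph{magnetized} phase $f_z=\min(p/n,1)$, with pressure
\begin{equation}
P_{\rm m}(n)=\begin{cases}p^2/2n,&n\ge p,\\ p-n/2,&n\le p.\end{cases}
\end{equation}
For $n>p$ stability also requires $D\ge0$, that is, $q\le n-\sqrt{n^2-p^2}$.

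If $\theta>0$, then $D=0$, so $\eta$ is constant too. The state is a critical point of
\begin{equation}
W=-q+qu^2-2puv+(2n+q)v^2-2nv^4 .
\end{equation}
A critical point with $v\neq0$ is a nondegenerate maximum along its ray in the $(u,v)$ plane, and is unstable. There remains $u=v=0$, the $\rho_0$ phase. It has pressure $q$ and requires $p^2\le q(q+2n)$. For $p=0$ the same two cases leave only states with $v=0$.

These uniform phases fill all but a vanishing fraction of the system. By the lemma, $\int|\theta'|dx\le2\pi$ in every stable local limit. Divide the system, without its end layers, into windows of any fixed length. For large $L$ only a bounded number of them have $\int|\theta'|dx>7$, since otherwise two distant windows would give two unstable limits. The windows can be arbitrarily long, so the spatial mean of $|\theta'|$ tends to zero.

Now suppose that $(n,\zeta,\zeta')$ stayed a finite distance from the stable uniform phases on a finite fraction of the system. Among these points we could choose two distant ones whose local limits have constant $\theta$. One of the limits is stable and hence in our list, a contradiction. In particular the kinetic energy per atom tends to zero, and the limiting $p$ is positive because $m>0$.

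In the box, $P$ is independent of $x$. If the fraction of $\rho_0$ vanishes, then $p=m$ and $q\le q_c$. Otherwise both phases occur, so $P_{\rm m}(1)=q$. Together with $m=(1-\nu)\min(p,1)$ this gives (\ref{nubox}).

In the trap, $P'=-2(n'/n)|\zeta'|^2-n'\partial_nW=O(1/L)$ away from the ends. So $P$ converges to a continuous function of $x/L$, which equals $P_{\rm m}(n)$ or $q$ at each point. The phase can change only where these two values agree. Since $P_{\rm m}$ decreases strictly from $P_{\rm m}(0)=p$, this happens at no more than one density $n_*>0$. If $p\le q$ there is no such density, and the whole cloud is magnetized because $m>0$. If $p>q$, the $\rho_0$ phase is unstable near both edges, so it is absent or fills exactly the core $n>n_*$.

Without a core, $M=\int\min(p,n)dx$ gives $p=p_0$, and stability at the center gives $q\le q_c$. With a core, the same integral over the outer region and $P_{\rm m}(n_*)=q$ give (\ref{nutrap}), or $\nu=1-m$ when $p\ge n_*$. The energies follow from these profiles, which proves (a).

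For (b), the initial state $\zeta_*$ has $w\equiv0$ by (\ref{p2}), and its multiplier tends to $p_0$. It is stationary for every $q$. The positive functions $u_*\pm v_*$ and $u_*$ are zero modes, and therefore ground states, of the operators
\[
-\Delta-\lambda_*\pm(nf_{z*}-p),\quad -\Delta-\lambda_*+2nv_*^2-p\tan\beta_* .
\]
Apply their nonnegativity to $u\pm v$ and $w$, and use $|\mathbf f|^2=f_z^2+4v^2w^2$. For any defect-free state of the same $M$ this gives
\begin{align}
E-E_*\ge\int n\Big\{&\left[p\tan\beta_*-q+2n(v^2-v_*^2)\right]w^2\nonumber\\
&+\frac n2(f_z-f_{z*})^2\Big\}dx .
\end{align}
By (\ref{p1}), every other such state uniformly close to $\zeta_*$ has higher energy while $q<1-\sqrt{1-p^2}$. The system therefore cannot move until $q_c-o(1)$.

Beyond $q_c$ only the second alternative in (a) is available. On the way back a step raises $E/N$ by at most $\delta$, so the first alternative is out of reach while $e(0)-e(q)>\delta+o(1)$. The errors do not accumulate, because (a) applies afresh at each step. This covers all $q>q_1$ in the limit, and for $q\le q_1$ only the first alternative exists. Result~1 follows.

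We now ask how large the system must be. For small $m$ a domain wall has width of order $1/\kappa$~\cite{WDSM}, where $\kappa=\sqrt{q_c-q_1}\simeq m^2/\sqrt8$. Hysteresis turns out to need a much longer box. Define
\begin{equation}
\ell=\frac{\kappa^3L}{m^2},\qquad h=\frac{q-q_1}{\kappa^2},\qquad X=\kappa N_0 .
\end{equation}

\noindent\textbf{Result 2.} \emph{Let $m\to0$ in the box, with $\ell$ fixed and $h$ bounded. Stable defect-free states accumulate only on the line $X=0$, $h\le1$, and on the curve}
\begin{equation}\label{curve}
h=\sech^2X+X/\ell .
\end{equation}
\emph{A quasi-static cycle over a wide enough range of $h$, with vanishing steps in $h$, encloses a nonzero area in the $(h,X)$ plane if and only if $\ell>\ell_c=3\sqrt3/4$. In physical units the threshold is}
\begin{equation}\label{Lc}
L_c\simeq12\sqrt6\;\xi_s/m^4 .
\end{equation}

If $w\equiv0$, Eq.~(\ref{beta}) makes the state uniform, and stability means $h\le1$. Let then $A=\max w>0$ and $y=\sin2\beta$. At the maximum of $\beta$, Eq.~(\ref{beta}) gives $y\le p$, so $m\le p$. With (\ref{p2}) this yields $p=m+O(m^3)$. Using (\ref{beta}) at the minimum as well, we find
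\begin{equation}\label{y}
0\le p-y=O(m^3A^2),\qquad\beta'=O(m^3A^2).
\end{equation}
For the second bound we integrated (\ref{beta}) over unit intervals. On these $s$ varies by a bounded factor, because $u>0$ and $u''=O(u)$. Integrating (\ref{beta}) over the box, also after multiplying it by $\beta-\frac12\arcsin p$, gives
\begin{equation}\label{ints}
\int\! s(p-y)\,dx=O(m^3N_0),\ \ \int\! s\beta'^2dx=O(m^6N_0).
\end{equation}
Since $mL=\int sy\,dx$, it follows that $p-m=(mN_0/L)[1+O(m^2)]$. In particular $X$ is bounded.

The angle $\theta$ is now monotonic. To see this for nonconstant $\zeta$, note first that $Q\ge0$ for perturbations vanishing at both ends. Otherwise we could restore the length at an end, where $\zeta'=0$, at a cost $O(\epsilon^3)$. This would give a negative direction of $E-pM$ vanishing at the ends. Adding a multiple of the zero mode $\zeta'$ leaves its second variation unchanged and makes $\delta M=0$, unless $\zeta'$ itself conserves $M$. In that case $\zeta'$ minimizes the constrained second variation, so $\zeta''=0$ at the ends and $\zeta$ is constant.

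For small $m$, Eq.~(\ref{mixed}) gives $V_{\theta\gamma}>0$ everywhere. The choice $k_1=\sgn\dot\theta$, $k_2=-\sgn\dot\gamma$ in (\ref{Q}) has $Q\le0$, so $(|\dot\theta|,-|\dot\gamma|)$ solves the linearized equations. By the strong maximum principle $\dot\theta$ has no interior zero or vanishes identically. We orient the box so that $\theta$ is nonincreasing. The same then holds for $w$, up to a factor $1+O(m^2)$.

Put $w=\sin\chi$ and $\varphi(y)=1-\sqrt{1-y^2}-y^2/2$, so that $\varphi(m)=\kappa^2$. Then $|\zeta'|^2=\chi'^2+s\beta'^2$ and $\frac12|\mathbf f|^2=\frac12sy^2+sw^2\varphi(y)$. The equation for $\chi$ is
\[
\frac{\chi''}{\sin\chi\cos\chi}=py-\frac{y^2}2-q+\varphi(y)\cos2\chi-\beta'^2 .
\]
With $z=\kappa x$ and (\ref{y}) it becomes
\begin{equation}\label{chi}
\chi_{zz}=\sin\chi\cos\chi\left[b-2\sin^2\chi+O(m^2A^2)\right],
\end{equation}
where $b=1+X/\ell-h+o(1)$ is constant. The interval has length $\kappa L\to\infty$, and $X=\int\sin^2\chi\,dz$.

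If $A$ has a positive limit, then $\chi$ converges to a solution that decreases to zero, with $\chi_z^2=\sin^2\chi\,(b-\sin^2\chi)$ and $b=A^2$. By monotonicity and (\ref{chi}), the tails decay exponentially, uniformly in $m$. The integral for $X$ therefore converges and gives $b=\tanh^2X$, which is (\ref{curve}).

If $A\to0$, integrating (\ref{chi}) shows that $b/A^2$ is bounded, say with limit $b_0$. Suppose that $X$ does not tend to zero. Then $A\kappa L\ge X/A\to\infty$. As a function of $Az$, the ratio $\chi/A$ converges to a nonnegative monotonic solution of $Z''=Z(b_0-2Z^2)$ on a half-line, with $Z(0)=1$ and $Z'(0)=0$. There are two such solutions. The first, $Z=\sech(Az)$, gives $X=O(A)$, a contradiction. The second is $Z=1$ with $b_0=2$. Its second variation in $\chi$ has the potential $b_0-6Z^2=-4$ on arbitrarily long intervals, so it is unstable. Hence $X\to0$ and $h\to1$, again on (\ref{curve}).

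It remains to show that the cycle cannot change branch early. With $\bar y=M/(L-N_0)\ge m$, every defect-free state has
\begin{align}
E={}&\frac{M^2}{2(L-N_0)}-qN_0+\int\Big[\chi'^2+s\beta'^2\nonumber\\
&+\frac s2(y-\bar y)^2+sw^2\varphi(y)\Big]dx .
\end{align}
Because $\varphi(y)\ge y^4/8\ge m^4/8+m^3(y-\bar y)/2$, the last two terms add up to at least $sw^2m^4(1-m^2)/8$. Write $\max w=\tanh Y$. For bounded $X$ we have $\min\chi\to0$, and completing a square gives
\begin{align*}
&\int(\chi_z^2+\sin^2\chi\cos^2\chi)\,dz-X\sech^2Y\\
&\qquad\ge2\int\sin\chi\sqrt{\cos^2\chi-\sech^2Y}\,|d\chi|\\
&\qquad\ge\tanh Y-Y\sech^2Y-o(1).
\end{align*}
By concavity, $\tanh Y+(X-Y)\sech^2Y\ge\tanh X$. Therefore
\begin{equation}\label{U}
\frac{E-m^2L/2}{\kappa}\ge\tanh X+\frac{X^2}{2\ell}-hX-o(1).
\end{equation}
Stable states attain this bound, by (\ref{ints}) and the profiles found above.

The critical points of the right side of (\ref{U}) form the curve (\ref{curve}). This curve is monotonic exactly when $1/\ell\ge\max(2\sech^2X\tanh X)=4/(3\sqrt3)$. In that case $X$ is a function of $h$, and the two sweeps coincide. For $\ell>\ell_c$ the curve has two folds. Between them (\ref{U}) has two minima on $X\ge0$, separated by a barrier that relaxation cannot cross. Each branch is then followed to its fold, which proves Result~2.

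The area of this loop is $S\simeq m^6\Sigma/(64\ell)$, where $\Sigma$ is the area in the $(h,X)$ plane. A cubic expansion of (\ref{curve}) gives $\Sigma\simeq\sqrt3\,(1-\ell_c/\ell)^2$ near the threshold. For large $\ell$ one has $\Sigma\simeq\ell/2$, which reproduces $m^6/128$. The term $\tanh X$ has the form known for magnon droplets in uniaxial magnets~\cite{KIK}. Its competition with $X^2/2\ell$ resembles droplet condensation in a finite volume~\cite{BK}.

Finally we turn to the undamped Gross-Pitaevskii equations used in Ref.~\cite{source}. We now allow arbitrary complex fields and any finite $c_0/c_2$.

\medskip\noindent\textbf{Result 3.} \emph{In the box, let the field start at $q=0$ with energy $\varepsilon$ above the ground state. Let it evolve without damping while $q$ increases to $\alpha\ge q_c$. Bring it to the ground state there, and let it evolve without damping while $q$ decreases to zero. As $\varepsilon\to0$ and $L\to\infty$, uniformly in both quench times,}
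\begin{equation}\label{bound}
S\ge\int_0^\alpha\nu\,dq-(1-m)(\alpha-q_c)-o(1).
\end{equation}
\emph{For every $m$ the bound tends to $S_0$ as $\alpha\to q_c$. For all $\alpha$ it is positive if $m>4/5$, and equals $S_0$ if $m\ge\sqrt3/2$.}\medskip

The energy measured from the uniform 2C state is
\begin{align}
\mathcal E=\int\Big[&|\psi'|^2+\frac{c_0}{2c_2}(n-1)^2+\frac12(F_z-m)^2\nonumber\\
&+|\psi_1^*\psi_0+\psi_0^*\psi_{-1}|^2-q|\psi_0|^2\Big]dx ,
\end{align}
with $F_z=nf_z$, and $d\mathcal E/dt=-N_0\,dq/dt$. The fourth term is at least $|\psi_0|^2(|\psi_1|-|\psi_{-1}|)^2$, and the last factor equals $q_c$ in the 2C state.

Let $d(x)$ be the deviation of the three moduli from their 2C values, and fix $\bar q<q_c$. For $q\le\bar q$ and small enough $\max|d|$, we have $\mathcal E\ge c\int(|d'|^2+|d|^2)dx$, with $c>0$ independent of $L$. In one dimension this also bounds $\max|d|^2$. Initially $\max|d|$ is small, because at $q=0$ the potential terms are nonnegative and vanish only for $d=0$. Since $\mathcal E$ cannot increase on the way up, continuity gives $N_0\le\varepsilon/c$ until $\bar q$, however slow the ramp. Afterwards we use $N_0\le N-M$.

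On the way down, $\int N_0^\downarrow dq$ equals the final value of $\mathcal E$, which is nonnegative, minus its ground-state value at $\alpha$. A trial state with $n=1$ and one wall of unit width shows that the latter is at most $-N\int_0^\alpha\nu\,dq+O(1)$. Letting $\bar q\to q_c$ proves (\ref{bound}). Its right side is nonincreasing in $\alpha$ and equals $(1-m)(q_c-m/2)$ for $\alpha\ge1/2$, which gives the remaining claims.

These results suggest why rate independence was seen only at large $m$. Equation (\ref{S0}) gives $S_0=1.1\times10^{-2}$ for $m=0.95$, but only $1.6\times10^{-4}$ for $m=0.5$, so a finite-rate contribution can easily hide it. Moreover, the box of Ref.~\cite{source} has $L\approx1800\,\xi_s$ for $2\times10^7$ sodium atoms. Extrapolating (\ref{Lc}), the loop should close below $m\approx0.4$. With $10^4$ atoms in the same box it should close below $m\approx0.9$. Both estimates agree qualitatively with the simulations, although they use (\ref{Lc}) outside the limit in which it was proved. An experiment should therefore combine a long cloud with cooling, at least at the turning point. Relaxation of sodium spin domains within seconds has already been observed~\cite{JG}.

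To summarize, a large antiferromagnetic condensate that can relax has an explicit rate-independent hysteresis loop at every partial magnetization, with or without a harmonic trap. At small magnetization the existence of the loop in a box is decided by $m^4L/\xi_s$. We have not classified states with phase defects, nor determined the slow-ramp limit of a gas that stays isolated throughout the cycle. A result for that case must depend on the initial noise, since the noise-free 2C state is an exact solution with $S=0$.

\begin{thebibliography}{99}
\bibitem{Eckel} S. Eckel \emph{et al.}, Nature \textbf{506}, 200 (2014).
\bibitem{Trenkwalder} A. Trenkwalder \emph{et al.}, Nat. Phys. \textbf{12}, 826 (2016).
\bibitem{MAK} M. Matuszewski, T. J. Alexander, and Y. S. Kivshar, Phys. Rev. A \textbf{80}, 023602 (2009).
\bibitem{Mat} M. Matuszewski, Phys. Rev. A \textbf{82}, 053630 (2010), arXiv:1010.1643.
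\bibitem{Chern} I-L. Chern, C.-F. Chou, and T.-T. Shieh, arXiv:1509.05182.
\bibitem{JG} K. Jim\'enez-Garc\'ia, A. Invernizzi, B. Evrard, C. Frapolli, J. Dalibard, and F. Gerbier, Nat. Commun. \textbf{10}, 1422 (2019), arXiv:1808.01015.
\bibitem{WDSM} E. Witkowska, J. Dziarmaga, T. \'Swis\l{}ocki, and M. Matuszewski, Phys. Rev. B \textbf{88}, 054508 (2013), arXiv:1309.6107.
\bibitem{SM} E. Serrano-Ens\'astiga and F. Mireles, arXiv:2109.01986.
\bibitem{source} T. \'Swis\l{}ocki, A. Zembrzuski, M. Matuszewski, and E. Witkowska, arXiv:1803.03507.
\bibitem{CGS} J. Carr, M. E. Gurtin, and M. Slemrod, Arch. Ration. Mech. Anal. \textbf{86}, 317 (1984); M. E. Gurtin and H. Matano, Quart. Appl. Math. \textbf{46}, 301 (1988).
\bibitem{KW} K. Kishimoto and H. F. Weinberger, J. Differential Equations \textbf{58}, 15 (1985).
\bibitem{KIK} A. M. Kosevich, B. A. Ivanov, and A. S. Kovalev, Phys. Rep. \textbf{194}, 117 (1990).
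\bibitem{BK} K. Binder and M. H. Kalos, J. Stat. Phys. \textbf{22}, 363 (1980).
\end{thebibliography}
\end{document}
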